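\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\LB}{\mathcal{B}}

\title{Liouville heat kernel: a short proof of a uniform lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Maillard, Rhodes, Vargas and Zeitouni on the Liouville heat kernel of a log-correlated Gaussian field on the torus. One argument covers every $\gamma<2$ and all pairs of endpoints at once, and it gives a better exponent. The same tools yield the regularity of the kernel and its upper bound.
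\end{abstract}

{\footnotesize
\noindent{\bf Key words:} Liouville Brownian motion, heat kernel, Gaussian multiplicative chaos, KPZ relation.

\noindent{\bf MSC subject classifications:} 35K08, 60J60, 60K37, 60G57.\par}

\tableofcontents

\section{Introduction}

Liouville quantum gravity, which goes back to Polyakov \cite{Pol}, concerns the formal metric $e^{\gamma X(x)}dx^2$, where $X$ is a Gaussian free field (GFF). More generally, $X$ may be a log-correlated Gaussian field, which we take on the torus $\T$. For $\gamma<2$ the area measure $M$ of this metric is Kahane's multiplicative chaos \cite{Kah}. Its diffusion, the Liouville Brownian motion (LBM), was constructed in \cite{GRV1,Ber}. The transition density $\p_t(x,y)$ of the LBM with respect to $M$ is the Liouville heat kernel \cite{GRV2}.

Maillard, Rhodes, Vargas and Zeitouni \cite{MRVZ} showed that for $\gamma>0$ this kernel is not Gaussian at short times. Their main result is that, almost surely, for small $\eta>0$ and all $t\le T_0(X,x,y,\eta)$,
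\begin{equation}\label{old}
\p_t(x,y)\ge\exp\big(-t^{-\frac1{\nu-\eta}}\big).
\end{equation}
For fixed $x\ne y$ they obtain $\nu=1+\gamma^2/4$ \cite[Theorem 5.1]{MRVZ}. For $x,y$ sampled from $M$ they obtain \cite[Theorem 5.2]{MRVZ}
\begin{equation}\label{oldnu}
\nu=\begin{cases}
1+\gamma^2/4,&\gamma^2\le 8/3,\\
1+\gamma^2-\gamma^2/(4-\gamma^2),&8/3<\gamma^2\le3,\\
4-\gamma^2,&3<\gamma^2<4.
\end{cases}
\end{equation}
In every case $\nu\le1+\gamma^2/4$. Our aim is a simple proof of these two theorems.

\subsubsection*{Description of the results}

Put
\begin{equation}\label{nustar}
\nu_*=\frac{\gamma^2}4+\sqrt{1+\frac{\gamma^4}{16}}\ \ge\ 1+\frac{\gamma^2}4 .
\end{equation}
We prove in Theorem \ref{th:lower} that, almost surely, for all small $t$,
\[
\inf_{x,y\in\T}\p_t(x,y)\ge\exp\big(-Ct^{-1/\nu_*}\ln^{10}(1/t)\big).
\]
Since this is uniform in $x$ and $y$, it contains both forms of \eqref{old}. We also reprove the regularity theorem and the upper bound of \cite{MRVZ}, the latter with the better exponents that Andres and Kajino \cite{AK} obtained in the plane. No result proved in \cite{MRVZ} or \cite{AK} is used. We take as known the construction of the LBM and three standard facts on multiplicative chaos, all stated in Section \ref{sec:setup}.

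\subsubsection*{Discussion}

In \cite{MRVZ}, a Brownian bridge is confined to a thin tube and given a drift that depends on the field. This bounds the resolvent. The passage to the heat kernel relies on a Harnack inequality, on exit time estimates and on the spectral dimension bound of \cite{RVspec}. Endpoints sampled from $M$ require a further multiscale construction, which produces the three cases in \eqref{oldnu}.

Ding, Zeitouni and Zhang later found the true exponent for certain fields: approximately for a family of hierarchical fields with $\gamma<1/2$ \cite{DZZ1}, and in terms of the Liouville graph distance for the GFF in a square \cite{DZZ2}. The latter paper is the closest to ours. The idea of following a chain of cells of equal mass is theirs. So is the exponent $\nu_*$, which they obtain for the GFF and fixed endpoints by applying the KPZ relation \cite{DS,RVkpz} to a segment. Their lower bound uses a white noise decomposition of the field and a percolation argument for ``fast boxes''. For the GFF, Ding and Gwynne \cite{DG} bound the graph distance uniformly in the endpoints. For the $\sqrt{8/3}$-quantum sphere, Andres, Kajino, Kavvadias and Miller \cite{AKKM} prove nearly matching heat kernel bounds by chaining with $\mathrm{SLE}_6$. These works are sharper than ours for the fields they treat, and we do not recover their sharp exponents.

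Our proof needs no bridge, drift, decomposition of the field or percolation. It rests on three observations.
\begin{enumerate}
\item From \emph{every} starting point, the LBM leaves \emph{every} small ball of mass at most $\delta$ in mean time $O(\delta\ln(1/\delta))$. Hence there are no slow boxes to avoid. This is read off the Green function, as are the mean exit time upper bounds in \cite{MRVZ,AKKM}.
\item The number of such balls needed to join any two points is controlled by a single Riesz potential. H\"older's inequality reduces this potential to a moment of a chaos with a smaller parameter.
\item The map $x\mapsto\p_t(x,\cdot)\in L^2(M)$ is H\"older continuous with constant $O(1/t)$. This gives both continuity and a near-diagonal lower bound.
\end{enumerate}

\subsubsection*{Organization of the paper}

Section \ref{sec:setup} lists the inputs and two elementary consequences. Section \ref{sec:reg} treats regularity, Section \ref{sec:upper} the upper bound and Section \ref{sec:lower} the lower bound. The lower bound does not depend on Section \ref{sec:upper}.

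\section{Setup}\label{sec:setup}

\subsection{Notation}

Let $\T=\R^2/\Z^2$, with its distance $d\le1/\sqrt2$ and open balls $B(x,r)$. Let $W$ be Brownian motion on $\T$, with law $P^x$, expectation $E^x$ and transition density $h_s(x,y)$. Its Green function $G=\int_0^\infty(h_s-1)\,ds$ is the sum of $\frac1\pi\ln\frac1d$ and a Lipschitz function. For a ball $D=B(z,r)$ with $r\le1/4$, the Green function of $W$ killed outside $D$ satisfies
\begin{equation}\label{GD}
G_D(x,y)\le\frac1\pi\ln\frac1{d(x,y)},\qquad G_D(z,y)=\frac1\pi\ln\frac r{d(z,y)}\qquad(x,y\in D).
\end{equation}

The letters $C,c$ denote positive constants that may vary. They never depend on points, radii, times or the mass $\delta$. They are deterministic in bounds on expectations $\E$ over the field. Elsewhere they may depend on the field, as may the meaning of ``small''.

\subsection{Log-correlated fields and their chaos}

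As in \cite{MRVZ}, $X$ is a centered Gaussian field on $\T$ whose covariance is of $\sigma$-positive type \cite{Kah} and has the form
\[
K(x,y)=\ln\frac1{d(x,y)}+g(x,y),\qquad g\text{ continuous and bounded}.
\]
For $a\in[0,2)$ let $M_a(dx)=e^{aX(x)-\frac{a^2}2\E[X(x)^2]}dx$ be its chaos, and let
\[
\zeta_a(p)=\Big(2+\frac{a^2}2\Big)p-\frac{a^2}2p^2 .
\]
Fix $\gamma\in[0,2)$ and write $M=M_\gamma$. We use only the following standard facts, which hold in particular for the GFF; see \cite{Kah}, \cite[Section 2]{RV} and \cite[Section 3]{RoV}.

\medskip\noindent\emph{Moments.} For real $p<4/a^2$, uniformly in $x\in\T$ and $R\le2$,
\begin{equation}\label{moments}
\E\big[M_a(B(x,R))^p\big]\le CR^{\zeta_a(p)}.
\end{equation}

\noindent\emph{Kahane's inequality.} If $Y$ is a continuous centered Gaussian field with covariance at most $K+b$, and $1\le p<4/a^2$, then for every ball $B$
\begin{equation}\label{kahane}
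\E\Big[\Big(\int_Be^{aY(z)-\frac{a^2}2\E[Y(z)^2]}dz\Big)^p\Big]\le C(a,b,p)\,\E[M_a(B)^p].
\end{equation}

\noindent\emph{Cameron--Martin formula.} If $Y$ is a continuous field depending linearly on $X$, and $\Phi\ge0$ is measurable, then
\begin{equation}\label{CM}
\E[M(B)\Phi(Y)]=\int_B\E\Big[\Phi\big(Y+\gamma\E[X(w)Y(\cdot)]\big)\Big]dw .
\end{equation}

\subsection{The Liouville measure and its Brownian motion}

The LBM is $\LB_t=W_{F^{-1}(t)}$, where $F$ is the positive continuous additive functional of $W$ with Revuz measure $M$. We start from the same construction as \cite{MRVZ}; see \cite{GRV1,GRV2} and \cite[Chapters 5 and 6]{FOT}. For almost every $X$, the functional $F$ is defined from every starting point and increases strictly to infinity, and $\LB$ is a conservative, $M$-symmetric Feller diffusion. Write $P_t$ for its semigroup, $L$ for its generator on $C(\T)$, and $\tau_D$ for its exit time from $D$. For $f\ge0$, $x\in\T$ and $D$ as in \eqref{GD}, the Revuz correspondence reads
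\begin{align}
E^x\int_0^{F(s)}f(\LB_t)\,dt&=\int_\T\int_0^sh_v(x,y)\,dv\,f(y)\,M(dy),\label{revuz}\\
E^x\int_0^{\tau_D}f(\LB_t)\,dt&=\int_DG_D(x,y)f(y)\,M(dy).\label{revuzD}
\end{align}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$.

The next lemma is well known \cite{GRV1,AK}. We recall its proof.

\begin{lemma}\label{lem:volume}
Let $0<\alpha<\frac12(2-\gamma)^2$ and $\beta>\frac12(2+\gamma)^2$. Almost surely,
\[
cr^\beta\le M(B(x,r))\le Cr^\alpha\qquad(x\in\T,\ r\le1).
\]
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. By Markov's inequality and \eqref{moments} with $p=\pm2/\gamma$, the event $M(B(x,r))\notin[r^\beta,r^\alpha]$ has probability at most $Cr^{2+\varepsilon}$ for some $\varepsilon>0$. Apply the Borel--Cantelli lemma over dyadic $r$ and $x$ in a grid of mesh $r$. Every small ball lies between two such balls of comparable radii.
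\end{proof}

In particular $M$ has full support. Fix such an $\alpha$ and put $\theta=\alpha/3<1$. Summing over dyadic annuli gives
\begin{equation}\label{energy}
\sup_x\int_\T d(x,y)^{-2\theta}M(dy)<\infty .
\end{equation}

\begin{lemma}\label{lem:log}
Suppose $0\le\varphi\le1$ and $\int\varphi\,dM\le\delta\le1/2$. For every $x$ and every ball $D$ of radius at most $1/4$,
\[
E^x\int_0^{\tau_D}\varphi(\LB_t)\,dt\le\int_\T\ln\frac1{d(x,y)}\,\varphi(y)M(dy)\le C\delta\ln\frac1\delta .
\]
In particular, $E^x\tau_D\le C\delta\ln(1/\delta)$ if $M(D)\le\delta$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{revuzD} and \eqref{GD}. For the second, integrate
\[
\theta\ln(1/d)=\ln(1/\delta)+\ln(\delta d^{-\theta})\le\ln(1/\delta)+\delta d^{-\theta}
\]
against $\varphi M$ and use \eqref{energy}.
\end{proof}

\section{Regularity of the heat kernel}\label{sec:reg}

As in \cite{MRVZ,AK}, regularity comes from the Green function. We apply it directly to the semigroup, which makes the estimate quantitative.

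\begin{theorem}\label{th:reg}
Almost surely, the LBM has a symmetric transition density $\p_t(x,y)$ with respect to $M$ that is jointly continuous on $(0,\infty)\times\T^2$, together with all its time derivatives. Moreover, for some $c_1=c_1(X)>0$,
\begin{equation}\label{near}
\p_t(x,y)\ge\frac1{2M(\T)}\qquad\text{whenever }d(x,y)\le c_1t^{1/\theta}.
\end{equation}
\end{theorem}

\begin{proof}
Let $u$ belong to the domain of $L$. By \eqref{revuz} and \eqref{energy}, the stopping time $F(s)$ of the LBM is integrable. Dynkin's formula at this time gives
\[
u(x)=E^xu(W_s)-\int_\T\int_0^sh_v(x,y)\,dv\,Lu(y)\,M(dy).
\]
Since $\int Lu\,dM=0$, we may replace $h_v$ by $h_v-1$. Letting $s\to\infty$, we get
\begin{equation}\label{green}
u(x)=\int_\T u(y)\,dy-\int_\T G(x,y)Lu(y)\,M(dy).
\end{equation}
The inequality $\ln(1+v)\le v^\theta/\theta$ for $v\ge0$ shows that
\[
|G(x,y)-G(x',y)|\le Cd(x,x')^\theta\big(d(x,y)^{-\theta}+d(x',y)^{-\theta}\big).
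\]
Hence $|u(x)-u(x')|\le Cd(x,x')^\theta\|Lu\|$, by Cauchy--Schwarz and \eqref{energy}.

Take $u=P_tf$ with $f$ in the domain of $L$. The spectral theorem gives $\|LP_tf\|\le\|f\|/t$, so
\[
|P_tf(x)-P_tf(x')|\le Ct^{-1}d(x,x')^\theta\|f\|.
\]
By density this holds for all $f\in C(\T)$. As $P_tf$ and $f$ have the same $M$-average, we also get $|P_tf(x)|\le C(1+t^{-1})\|f\|$. Therefore the law of $\LB_t$ under $P^x$ has a density $k_{t,x}\in L^2(M)$, and
\begin{equation}\label{k}
\|k_{t,x}\|\le C(1+t^{-1}),\qquad\|k_{t,x}-k_{t,x'}\|\le Ct^{-1}d(x,x')^\theta .
\end{equation}
By symmetry and the semigroup property, $k_{s+t,x}=P_tk_{s,x}$. Thus
\begin{equation}\label{gram}
\p_t(x,y):=\langle k_{t/2,x},k_{t/2,y}\rangle=\langle k_{s,x},P_{t-2s}k_{s,y}\rangle\qquad(0<2s<t)
\end{equation}
is a transition density. The regularity follows from \eqref{k}, since $t\mapsto P_t$ is smooth in operator norm on $L^2(M)$ for $t>0$.

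Finally, a probability density has squared norm at least $1/M(\T)$. So
\[
2\p_{2t}(x,y)=\|k_{t,x}\|^2+\|k_{t,y}\|^2-\|k_{t,x}-k_{t,y}\|^2\ge\frac2{M(\T)}-Ct^{-2}d(x,y)^{2\theta},
\]
which proves \eqref{near}.
\end{proof}

\begin{remark}
The other assertions of \cite[Theorem 3.3]{MRVZ} follow, though we do not need them. The operators $P_t$ are compact, and Parseval's identity in \eqref{gram} is the eigenfunction expansion of $\p_t$. If $\gamma<2-\sqrt2$, we may take $\alpha>1$, so that $|\nabla G|\le C/d$ is uniformly integrable with respect to $M$. Differentiating \eqref{green} for $u=\partial_t^j\p_t(\cdot,y)$, where $Lu=\partial_tu$, then gives $C^1$ regularity in each space variable.
\end{remark}

\section{Upper bound on the heat kernel}\label{sec:upper}

Put $\Lambda(t)=1+t^{-1}\ln_+(1/t)$.

\begin{theorem}\label{th:upper}
Let $\beta>\frac12(2+\gamma)^2$. Almost surely, for all $t>0$ and $x,y\in\T$,
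\[
\p_t(x,y)\le C\Lambda(t)\exp\Big(-c\big(d(x,y)^\beta/t\big)^{\frac1{\beta-1}}\Big).
\]
\end{theorem}

This contains the upper bound announced in the introduction of \cite{MRVZ}. There the prefactor is $1+Ct^{-1-\varepsilon}$, and the exponent $\beta$ exceeds $(\gamma/\sqrt2+\sqrt{2+\gamma^2})^2\ge\frac12(2+\gamma)^2$. The proof follows the usual scheme for diffusions on fractals \cite{Bar}, with Lemma \ref{lem:log} supplying both inputs.

\begin{lemma}\label{lem:diag}
For all $t,x,y$ we have $\p_t(x,y)\le C\Lambda(t)$.
\end{lemma}

\begin{proof}
By \eqref{gram} it suffices to treat $x=y$ and small $t$, since $\p_t(y,y)$ is nonincreasing in $t$. The function $u=\int_t^{2t}\p_s(\cdot,y)\,ds$ has $M$-average $t/M(\T)$, and $Lu=\p_{2t}(\cdot,y)-\p_t(\cdot,y)$. By \eqref{k}, both terms are probability densities bounded by $1/\delta$, where $\delta=ct^2$. Apply Lemma \ref{lem:log} to $\delta$ times each of them. As $|G|\le C\ln(1/d)$, formula \eqref{green} shows that $u$ oscillates by at most $C\ln(1/t)$. Hence $t\,\p_{2t}(y,y)\le u(y)\le C\ln(1/t)$.
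\end{proof}

\begin{lemma}\label{lem:exit}
For $\beta$ as above, all $x\in\T$, $R\le1/2$ and $\lambda>0$, we have $E^xe^{-\lambda\tau_{B(x,R)}}\le Ce^{-R\lambda^{1/\beta}}$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. Fix $\beta'\in(\frac12(2+\gamma)^2,\beta)$ and put $r=\lambda^{-1/\beta'}$. By Lemma \ref{lem:volume}, there is $0\le\varphi\le1$ vanishing outside $B(x,r/2)$ with $\int\varphi\,dM=1/\lambda$. Let
\[
S=\int_0^{\tau_{B(x,r)}}\varphi(\LB_t)\,dt\le\tau_{B(x,r)} .
\]
Then $E^xS\ge c/\lambda$ by \eqref{GD} and \eqref{revuzD}, while $\sup_zE^zS\le A:=C\lambda^{-1}\ln\lambda$ by Lemma \ref{lem:log}. The Markov property gives $E^xS^2\le2A\,E^xS$. Using $e^{-v}\le1-v+v^2/2$, we obtain
\[
E^xe^{-\lambda\tau_{B(x,r)}}\le E^xe^{-S/(2A)}\le1-\frac{E^xS}{4A}\le e^{-c/\ln\lambda}.
\]
Leaving $B(x,R)$ takes at least $\lfloor R/r\rfloor$ successive displacements of length $r$. The strong Markov property finishes the proof, because $c/(r\ln\lambda)\ge\lambda^{1/\beta}$ for large $\lambda$.
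\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We may assume $R=d(x,y)/2>0$. In $\p_{2t}(x,y)=\int\p_t(x,z)\p_t(z,y)M(dz)$, each $z$ is at distance at least $R$ from $x$ or from $y$. By the two lemmas,
\[
\p_{2t}(x,y)\le C\Lambda(t)\sup_wP^w(\tau_{B(w,R)}\le t)\le C\Lambda(t)e^{\lambda t-R\lambda^{1/\beta}} .
\]
Choose $\lambda=(R/2t)^{\beta/(\beta-1)}$.
\end{proof}

\section{Lower bound on the heat kernel}\label{sec:lower}

Recall $\nu_*$ from \eqref{nustar}.

\begin{theorem}\label{th:lower}
Let $\gamma\in[0,2)$. Almost surely there are $C,T_0>0$ such that
\[
\p_t(x,y)\ge\exp\big(-Ct^{-1/\nu_*}\ln^{10}(1/t)\big)\qquad\text{for all }x,y\in\T\text{ and }0<t\le T_0 .
\]
\end{theorem}

\begin{corollary}
Almost surely, whenever $0<\eta<\nu\le\nu_*$, the bound \eqref{old} holds for all $x,y$ and all $t\le T_0(X,\nu,\eta)$. In particular, Theorems 5.1 and 5.2 of \cite{MRVZ} hold. Also, $\p_t(x,y)>0$ for all $t,x,y$.
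\end{corollary}

Indeed, $1/(\nu-\eta)>1/\nu_*$, and $\inf_{x,y}\p_t(x,y)$ is nondecreasing in $t$ by the semigroup property.

We first explain the exponent. Throughout this section,
\[
p=1+\nu_*,\qquad q=1/p,\qquad a=q\gamma .
\]
The number $p$ solves $p^2-(2+\frac{\gamma^2}2)p+\frac{\gamma^2}2=0$. It follows that
\begin{equation}\label{algebra}
\zeta_\gamma(q)=1,\qquad\zeta_a(p)=2p+\tfrac{\gamma^2}2(q-1)=p+2,\qquad 2\le p<4/a^2,
\end{equation}
the last inequality because $pa^2=q\gamma^2<4$. The first identity is the KPZ relation for a segment. It suggests that about $\delta^{-q}$ balls of mass $\delta$ suffice to join two points. The LBM crosses each ball in time about $\delta$ with probability bounded below. So it makes the whole journey in time $t\approx\delta^{1-q}$ with probability about $\exp(-\delta^{-q})=\exp(-t^{-1/\nu_*})$. Steps 1 and 2 construct the balls, and Step 3 runs the LBM through them.

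\subsubsection*{Step 1: An estimate on the random measure}

For $r\le1/4$ put
\[
H_r(z)=\frac{M(B(z,r))^q}r,\qquad V_r=\sup_{x\in\T}\int_\T\frac{H_r(z)}{d(x,z)}\,dz .
\]

\begin{lemma}\label{lem:moment}
For every $r\le1/4$ and every ball $B$ of radius $R\le2$,
\[
\E\Big[\Big(\int_BH_r(z)\,dz\Big)^p\Big]\le CR^{p+2}.
\]
\end{lemma}

\begin{proof}
Let $Y(z)$ be the average of $X$ over $B(z,r)$. This is a continuous Gaussian field. The average of $\ln(1/d(w,\cdot))$ over $B(z',r)$ is $\ln(1/(r+d(w,z')))+O(1)$. Hence, uniformly in $r,z,z'$ and $w\in B(z,r)$,
\begin{equation}\label{cov}
\E[X(w)Y(z')]=\ln\frac1{r+d(z,z')}+O(1)=\E[Y(z)Y(z')]+O(1),
\end{equation}
where the second equality follows by averaging the first over $w$. We shall replace $M(B(z,r))$ by
\[
m(z)=r^{2+\gamma^2/2}e^{\gamma Y(z)}.
\]
Put $S=\int_Bm(z)^q\,dz$ and $\Phi_z(Y)=m(z)^{q-1}S^{p-1}$. H\"older's inequality, applied to the product $(M(B(z,r))\,m(z)^{q-1})^q\,(m(z)^q)^{1-q}$, gives
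\begin{equation}\label{holder}
\Big(\int_BM(B(z,r))^q\,dz\Big)^p\le\int_BM(B(z,r))\,\Phi_z(Y)\,dz .
\end{equation}
Adding a bounded function to $Y$ changes $\Phi_z(Y)$ by a bounded factor. So \eqref{CM}, \eqref{cov} and the ordinary Cameron--Martin formula for $Y$ yield
\begin{align*}
\E\big[M(B(z,r))\Phi_z(Y)\big]&\le Cr^2\,\E\Big[\Phi_z\big(Y+\gamma\E[Y(z)Y(\cdot)]\big)\Big]\\
&=Cr^2\,\E\Big[e^{\gamma Y(z)-\frac{\gamma^2}2\E[Y(z)^2]}\Phi_z(Y)\Big]\le C\,\E\big[m(z)\Phi_z(Y)\big].
\end{align*}
Since $\int_Bm(z)\Phi_z(Y)\,dz=S^p$, the expectation of \eqref{holder} is at most $C\,\E[S^p]$.

Now $\zeta_\gamma(q)=1$ says that $m(z)^q=r\cdot r^{a^2/2}e^{aY(z)}$. By \eqref{cov}, the field $Y$ has variance $\ln(1/r)+O(1)$ and covariance at most $K+O(1)$. Therefore \eqref{kahane}, \eqref{moments} and \eqref{algebra} give
\[
\E[S^p]\le Cr^p\,\E[M_a(B)^p]\le Cr^pR^{p+2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:riesz}
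Almost surely, $V_{2^{-n}}\le Cn^3$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Let $r=2^{-n}$. For each $R\in\{2r,4r,\dots,1\}$ choose a family $\mathcal F_R$ of at most $CR^{-2}$ balls of radius $2R$, such that every ball of radius $R$ lies in one of them. Splitting $\T$ into $B(x,r)$ and the annuli $\{R/2\le d(x,\cdot)<R\}$, we get
\[
V_r\le2\pi M(\T)^q+\sum_R\frac2R\bigg(\sum_{B\in\mathcal F_R}\Big(\int_BH_r(z)\,dz\Big)^p\bigg)^{1/p}.
\]
By Jensen's inequality and Lemma \ref{lem:moment}, each of the $n$ terms of the sum over $R$ has expectation at most $CR^{-1}(R^{-2}R^{p+2})^{1/p}=C$. Thus $\E[V_{2^{-n}}]\le Cn$, and $\sum_nn^{-3}V_{2^{-n}}$ is almost surely finite.
\end{proof}

From now on the field is fixed.

\subsubsection*{Step 2: A chain of balls between any two points}

\begin{lemma}\label{lem:chain}
For all $x,y\in\T$ and $\delta\le1/2$ there are points $x=z_0,\dots,z_N=y$ and radii $r_0,\dots,r_N\in(0,1/16]$, with $N\le C\delta^{-q}\ln^4(1/\delta)$, such that
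\begin{equation}\label{chain}
M(B(z_k,2r_k))\le\delta\quad(k\le N),\qquad d(z_k,z_{k+1})\le r_k\le2r_{k+1}\quad(k<N).
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\rho(z)=\max\{r\le1/16:\ M(B(z,2r))\le\delta\}.
\]
This function is positive by Lemma \ref{lem:volume}. It is $\frac12$-Lipschitz, because $B(z',2r-d(z,z'))\subset B(z,2r)$.

If $\rho(z)<1/16$, take $r=2^{-n}$ with $2\rho(z)<r\le4\rho(z)$. Then $M(B(z,r))>\delta$. It follows that $1/\rho(z)\le4\delta^{-q}H_r(z)$, and that $n\le C\ln(1/\delta)$ by Lemma \ref{lem:volume}. Lemma \ref{lem:riesz} now gives, for every $v\in\T$,
\begin{equation}\label{potential}
\int_\T\frac{dz}{\rho(z)\,d(v,z)}\le C+4\delta^{-q}\sum_{2\le n\le C\ln(1/\delta)}V_{2^{-n}}\le C\delta^{-q}\ln^4\frac1\delta .
\end{equation}

Next we average over segments, as in the classical potential estimate for Sobolev functions \cite[Lemma 7.16]{GT}. Let $[v,w]$ be a shortest segment from $v$ to $w$. In polar coordinates about $v$, the torus is a region $\{s\le b(\omega)\}$ with $b<1$. Hence
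\[
\int_\T\Big(\int_{[v,w]}\frac{ds}\rho\Big)dw\le\int_0^{2\pi}\frac{b(\omega)^2}2\int_0^{b(\omega)}\frac{ds}{\rho(v+se^{i\omega})}\,d\omega\le\int_\T\frac{dz}{\rho(z)\,d(v,z)} .
\]
Add these bounds for $v=x$ and $v=y$. By \eqref{potential}, for some $w$ the path $\Gamma=[x,w]\cup[w,y]$ satisfies
\[
\int_\Gamma\frac{ds}\rho\le C\delta^{-q}\ln^4\frac1\delta .
\]
Start at $z_0=x$, put $r_k=\rho(z_k)$, and obtain $z_{k+1}$ by advancing a length $r_k$ along $\Gamma$, stopping if the end is reached. Along this step $r_k/2\le\rho\le3r_k/2$. So \eqref{chain} holds, and each step except possibly the last contributes at least $2/3$ to $\int_\Gamma ds/\rho$. This bounds $N$.
\end{proof}

\subsubsection*{Step 3: Following the chain, proof of Theorem \ref{th:lower}}

Let $t$ be small, and set
\[
\ell=\ln(1/t),\qquad\delta=(t/\ell^6)^{1/(1-q)},
\]
so that $\ln(1/\delta)\le C\ell$. Given $x,y$, take the chain of Lemma \ref{lem:chain}. Prolong it by keeping the center $y$ and halving the radius until the radius is at most $\frac12c_1t^{1/\theta}$. This preserves \eqref{chain} and adds at most $C\ell$ steps. Since $q/(1-q)=1/\nu_*\le1$, the new length $N$ satisfies
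\begin{equation}\label{N}
N\le C\delta^{-q}\ell^4\le Ct^{-1/\nu_*}\ell^{10}.
\end{equation}

Let $D_k$ be the closure of $B(z_k,r_k)$. By \eqref{chain}, $D_{k+1}$ contains a ball of radius $r_k/2$ lying inside $B(z_k,3r_k/2)$. By scaling, Brownian motion started anywhere in $D_k$ hits $D_{k+1}$ before leaving $B(z_k,2r_k)$ with probability at least $2c_0$, for a universal $c_0>0$. The same is true of its time change $\LB$.

By Lemma \ref{lem:log}, the mean exit time of $\LB$ from $B(z_k,2r_k)$ is at most $C\delta\ell$. So the exit time exceeds $C\delta\ell/c_0$ with probability at most $c_0$. Thus, from anywhere in $D_k$, the LBM hits $D_{k+1}$ within time $C\delta\ell/c_0$ with probability at least $c_0$. For small $t$, the total time allowed for the $N$ steps is at most
\[
CN\delta\ell\le C\delta^{1-q}\ell^5=Ct/\ell\le t .
\]
By the strong Markov property, the hitting time $\sigma$ of $D_N$ satisfies $P^x(\sigma\le t)\ge c_0^N$.

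The diameter of $D_N$ is at most $c_1t^{1/\theta}$. By \eqref{near}, $\p_s\ge1/(2M(\T))$ on $D_N\times D_N$ for every $s\ge t$. Hence, for $f\ge0$ vanishing outside $D_N$,
\[
\int_\T\p_{2t}(x,z)f(z)\,M(dz)\ge E^x\big[\mathbf 1_{\{\sigma\le t\}}P_{2t-\sigma}f(\LB_\sigma)\big]\ge\frac{c_0^N}{2M(\T)}\int_\T f\,dM .
\]
Since $\p_{2t}$ is continuous and $M$ has full support, we conclude that
\[
\p_{2t}(x,y)\ge\frac{c_0^N}{2M(\T)} .
\]
Neither the constants nor the threshold for $t$ depend on $x$ and $y$. Together with \eqref{N}, this proves the theorem.\qed

\end{document}
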